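\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}
\def\X{\mathbb X}\def\HH{\mathbb H}\def\G{\mathbb G}
\def\M{\mathcal M}\def\pen{\mathrm{pen}}\def\1{\mathbf 1}
\def\wh{\widehat}

\title{Efficient model selection for causal time series:\\ optimal moment, memory and penalty conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider quasi-likelihood model selection in a finite family of affine causal time series models. Bardet, Kare and Kengne showed that BIC-type criteria attain the smallest expected loss up to $o(1/n)$. They assumed more than eight moments, Lipschitz coefficients $O(k^{-\delta})$ with $\delta>7/2$, identifiability, and a moment bound on the inverse Hessian. We obtain the same accuracy, against the best model for each sample, with four moments for the noise, two for the observations, $\delta\ge3/2$, and no bound on the inverse Hessian. The thresholds $4$ and $3/2$ are optimal. We characterize all efficient selection rules and give a necessary and sufficient condition on deterministic penalties. Overfitted models may be non-identifiable and the parameter may lie on the boundary, so that ARMA and GARCH order selection is covered.
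\end{abstract}

\section{Introduction}
A selection criterion is \emph{consistent} if it finds the true model with probability tending to one. It is \emph{efficient} if the estimator it selects has asymptotically the risk of the best candidate. The second property is harder to prove, because an expected loss of order $1/n$ is sensitive to events of probability $1/n$. We study it for the following processes.

\medskip\noindent
\textbf{Class} $\mathcal{AC}(M_\theta,f_\theta)$: \emph{the stationary solutions of}
\begin{equation}\label{AC}
X_t=M_\theta(X_{t-1},X_{t-2},\dots)\,\xi_t+f_\theta(X_{t-1},X_{t-2},\dots),\qquad t\in\mathbb Z,
\end{equation}
\emph{where the $\xi_t$ are i.i.d., with mean $0$, variance $1$ and unknown law.}

\medskip
The Gaussian quasi-maximum likelihood estimator (QMLE) in this class was studied in \cite{BW}, and consistent selection in \cite{BKK20,K21,K22}. In particular, Kengne \cite{K22} shows that for identifiable models with an interior parameter, a penalty $\kappa_n|m|/n$ with $\kappa_n=o(n)$ is consistent if $\kappa_n\to\infty$, and is not if $\kappa_n$ is bounded. Consistency without identifiability goes back to Hannan \cite{Han} for ARMA models; see Mendes \cite{Mendes} for a recent result in nonlinear regression. These works do not address the expected loss. Efficiency has mostly been studied for linear predictors \cite{Shi,IW,HIT}.

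The closest result to ours is Theorem 4.3 of Bardet, Kare and Kengne \cite{BKK}. (Numbers and assumption labels refer to the arXiv version.) With $\ell$ the excess risk and $\wh\theta_m$ the QMLE in model $m$, it states that the model $\wh m$ selected by a BIC-type criterion is consistent and satisfies
\begin{equation}\label{eff}
\E\,\ell(\wh\theta_{\wh m})\le\min_{m\in\M}\E\,\ell(\wh\theta_m)+o(1/n).
\end{equation}
It requires a contraction in $L^r$ with $r>8$, Lipschitz coefficients $O(k^{-\delta})$ with $\delta>7/2$, identifiability, and a bounded eighth moment for the inverse empirical Hessian. Identifiability fails for overfitted ARMA models, as \cite{BKK} points out. The Hessian condition already fails for a Gaussian white noise with unknown variance (Remark \ref{A4}).

Other routes to the convergence of moments of estimators use negative moments of the empirical information \cite{FW,CI}, polynomial large deviation inequalities \cite{Yos}, or maximal inequalities \cite{Nis}. They obtain uniform integrability from moments of higher order. Singular analytic models for i.i.d.\ data are treated in \cite{Wat}. Our contributions are the following.
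\begin{enumerate}
\item We prove \eqref{eff}, with the minimum moved inside the expectation, under $\E\xi_0^4<\infty$, $\E X_0^2<\infty$ and $\delta\ge3/2$. No condition on the inverse Hessian is needed.
\item We characterize the efficient selection rules (Theorem \ref{rules}) and the efficient deterministic penalties (Theorem \ref{pens}).
\item We show that neither the fourth moment nor the exponent $3/2$ can be lowered (Proposition \ref{sharp}).
\item We allow loss of identifiability and boundary parameters. This covers ARMA--GARCH families, as well as analytic families with no identifiability assumption when the noise has full support.
\end{enumerate}
The proof bounds the Gaussian contrast from below by a Lipschitz contrast. Only lower deviations of bounded functions then matter, as in the small-ball method \cite{Men}, together with one martingale, which we control by peeling and a truncation of Fuk--Nagaev type. For the local geometry we borrow from the theory of likelihood ratios on cones \cite{Che,Gey,DG,LS}.

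Section \ref{s2} sets up the problem. Section \ref{s3} gives the assumptions and the behavior of the QMLE, and Section \ref{s4} the results on selection. Examples are in Section \ref{s5} and all proofs in Section \ref{s6}.

\section{Model selection framework}\label{s2}
\subsection{Risk and quasi-likelihood estimation}
Let $\X$ be the Banach space of real sequences with $\|x\|:=\sum_{k\ge1}k^{-3/2}|x_k|<\infty$. The functions $f_\theta,M_\theta$ are defined on $\X$, for $\theta$ in a compact set $\Theta\subset\R^d$. We observe $X_1,\dots,X_n$ from \eqref{AC} with parameter $\theta^*$, and write $f_*=f_{\theta^*}$, $M_*=M_{\theta^*}$. The full past and the observed past are
$$Y_t=(X_{t-1},X_{t-2},\dots),\qquad \wh Y_t=(X_{t-1},\dots,X_1,0,0,\dots).$$
With $\gamma(\theta,y,x)=(y-f_\theta(x))^2/M_\theta(x)^2+\log M_\theta(x)^2$, the loss and the empirical contrast are
$$\ell(\theta)=\E\big[\gamma(\theta,X_0,Y_0)-\gamma(\theta^*,X_0,Y_0)\big]\ge0,\qquad
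\wh\gamma_n(\theta)=\frac1n\sum_{t=1}^n\gamma(\theta,X_t,\wh Y_t).$$

\subsection{The family of models and the penalization procedure}
Let $\M$ be a finite family of models. Each $m\in\M$ is a compact set $\Theta_m\subset\Theta$ with $|m|$ free parameters, and $\wh\theta_m$ is a measurable minimizer of $\wh\gamma_n$ on $\Theta_m$. The \emph{correct} models form the set $\M^*=\{m:\min_{\Theta_m}\ell=0\}$, and the others are \emph{misspecified}. As in \cite{BKK}, the family contains a true model $m^*$:
$$\theta^*\in\Theta_{m^*}\subset\Theta_m\qquad\text{for all }m\in\M^*.$$
The other correct models are \emph{overfitted}. For a possibly random penalty, $\wh m_{\pen}$ is a minimizer of $\wh\gamma_n(\wh\theta_m)+\pen(m)$. Finally, set
$$U_n(\theta)=n\big(\wh\gamma_n(\theta)-\wh\gamma_n(\theta^*)\big),\qquad \Lambda_n(m)=-U_n(\wh\theta_m).$$

\section{Asymptotic behavior of the QMLE}\label{s3}
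\subsection{Notations and assumptions}
We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_p$ for the $L^p$ norm. The letters $c,C$ denote positive constants that may change from line to line. Put
$$u_\theta(x)=\Big(\frac{f_\theta(x)-f_*(x)}{M_*(x)},\ \log\frac{M_\theta(x)}{M_*(x)}\Big).$$

\noindent\textbf{Assumption H0.} \emph{$\E\xi_0^4<\infty$, $\E X_0^2<\infty$, and $X_t$ is a fixed measurable function of $(\xi_t,\xi_{t-1},\dots)$. If $X'_t$ is obtained by replacing $\xi_0$ with an independent copy, then $\sum_{t\ge0}\|X_t-X'_t\|_2<\infty$.}

\medskip\noindent\textbf{Assumption H1.} \emph{$f$ and $M$ are continuous on $\Theta\times\X$, $\inf M>0$, and for all $\theta,x,y$,}
$$|f_\theta(x)-f_\theta(y)|+|M_\theta(x)-M_\theta(y)|\le C\|x-y\|.$$

The dependence condition in H0 is that of Wu \cite{Wu}. The inequality in H1 says that the Lipschitz coefficients are $O(k^{-3/2})$. The last assumption concerns correct models only.

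\medskip\noindent\textbf{Assumption H2.} \emph{There is $\nu\ge1$ with $\E|X_0|^{2\nu}<\infty$ such that the following holds for each $m\in\M^*$. There are a continuous map $g:\Theta_m\to\R^N$ with $g(\theta^*)=0$ and a number $\epsilon_0\in(0,1]$ such that, with $\Theta_m^0=\{\theta\in\Theta_m:|g(\theta)|\le\epsilon_0\}$:}
\begin{itemize}
\item[(a)] \emph{$u_\theta(x)=\Psi_\theta(x)g(\theta)$ on $\Theta^0_m\times\X$, for a jointly continuous $2\times N$ matrix $\Psi$;}
\item[(b)] \emph{for $\theta,\theta'\in\Theta_m^0$, with $\mathsf d(\theta,\theta')=|g(\theta)-g(\theta')|+(|g(\theta)|+|g(\theta')|)\,|\theta-\theta'|$,}
$$|f_\theta(x)-f_{\theta'}(x)|+\Big|\frac{M_\theta(x)}{M_{\theta'}(x)}-1\Big|\le C(1+\|x\|)^\nu\,\mathsf d(\theta,\theta');$$
\item[(c)] \emph{$\ell(\theta)\ge c|g(\theta)|^2$ on $\Theta_m$;}
\item[(d)] \emph{for every $z$, the distance from $z$ to $T_\lambda=\{(\lambda g(\theta),\theta):\theta\in\Theta_m\}$ has a limit as $\lambda\to\infty$.}
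\end{itemize}

In an identifiable model one takes $g(\theta)=\theta-\theta^*$. In general, $g(\theta)$ is the identifiable part of the parameter. Condition (d) is a form of Chernoff regularity. Section \ref{s5} checks H0--H2, with $\nu=1$, under much less than the assumptions of \cite{BKK}.

\begin{remark}\label{A4}
Take $f_\theta=0$, $M_\theta=\theta$, $\theta^*=1$ and Gaussian noise. The normalized Hessian of the log-likelihood at $\theta^*$ is $1-3n^{-1}\sum_{t\le n}\xi_t^2$. It has a positive continuous density near $0$, so its inverse is not integrable for any $n$. Hence Assumption A4 of \cite{BKK} fails in this model, while H0--H2 hold.
\end{remark}

Let $\HH$ be the Hilbert space of maps $s=(s_1,s_2):\X\to\R^2$ with $\|s\|_\HH^2=\E[s_1(Y_0)^2+2s_2(Y_0)^2]<\infty$. Let $\G$ be the centered Gaussian linear process on $\HH$ with
$$\E\,\G(s)^2=\E\big[\big(s_1(Y_0)\xi_0+s_2(Y_0)(\xi_0^2-1)\big)^2\big].$$
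For $m\in\M^*$, let $T$ be the set of points whose distance to $T_\lambda$ tends to $0$. Define
$$\mathcal C_m=\{\Psi_\theta h:(h,\theta)\in T\},\qquad \Gamma(m)=\max\{\G(s):s\in\mathcal C_m,\ \|s\|_\HH\le1\}.$$

\subsection{Asymptotic results for $\wh\theta_m$}
\begin{theo}\label{qmle}
Assume H0--H2. For every $m\in\M^*$:
\begin{enumerate}
\item The sequence $\big(n\,\ell(\wh\theta_m)\big)_{n\ge1}$ is uniformly integrable.
\item $n\,\ell(\wh\theta_m)=\Lambda_n(m)+o_P(1)$.
\item $\sqrt{\Lambda_n(m)}=\Gamma_n(m)+r_n(m)$, where $(\Gamma_n(m))_{m\in\M^*}$ converges in law to $(\Gamma(m))_{m\in\M^*}$ and $|r_n(m)|\le C+o_P(1)$.
\item If $f_*$ and $M_*$ have Lipschitz coefficients $O(k^{-\delta})$ with $\delta>3/2$, then $r_n(m)=o_P(1)$ and $n\,\E\,\ell(\wh\theta_m)\to\E\,\Gamma(m)^2$.
\end{enumerate}
\end{theo}
Suppose that $\mathcal C_m$ is the linear span of the partial derivatives of $u_\theta$ at $\theta^*$. Then $\E\,\Gamma(m)^2=\mathrm{Trace}(J^{-1}G)$, where $J$ is their Gram matrix in $\HH$ and $G$ is the covariance matrix of their images by $\G$. This is the trace that appears in Lemma 1 of \cite{BKK}.

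\section{Efficient model selection}\label{s4}
The first result applies to any way of choosing a model.

\begin{theo}\label{rules}
Assume H0--H2, and let $\wh m=\wh m_n$ be any random elements of $\M$. The following are equivalent:
\begin{itemize}
\item[(i)] $\E\,\ell(\wh\theta_{\wh m})\le\min_{m\in\M}\E\,\ell(\wh\theta_m)+o(1/n)$;
\item[(ii)] $\E\big[\ell(\wh\theta_{\wh m})-\min_{m\in\M}\ell(\wh\theta_m)\big]=o(1/n)$;
\item[(iii)] $n\,\P(\wh m\notin\M^*)\to0$ and $\Lambda_n(\wh m)-\Lambda_n(m^*)\to0$ in probability.
\end{itemize}
\end{theo}
We call such a rule \emph{efficient}. For penalized criteria we obtain the main result of the paper.

\begin{theo}\label{pens}
Assume H0--H2, and suppose that
\begin{equation}\label{P1}
n\,\P\big(\pen(m^*)-\pen(m)>\epsilon\big)\to0\qquad\text{for all $\epsilon>0$ and all misspecified $m$.}
\end{equation}
\begin{enumerate}
\item The rule $\wh m_{\pen}$ is consistent and efficient as soon as
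\begin{equation}\label{P2}
n\big(\pen(m)-\pen(m^*)\big)\to\infty\quad\text{in probability, for all overfitted $m$.}
\end{equation}
\item Suppose that the penalty is deterministic, that $\xi_0$ takes at least three values, and that $\pen(m)\ge\pen(m^*)$ and $\mathcal C_m\not\subset\mathcal C_{m^*}$ for all overfitted $m$. Then efficiency, consistency and \eqref{P2} are equivalent.
\end{enumerate}
\end{theo}

The penalty conditions of \cite{BKK} imply \eqref{P1} and \eqref{P2}. The further concentration of the penalty required there is not needed. In the setting of \cite{BKK}, $\mathcal C_m$ is a linear space of dimension $|m|$, so the condition on the cones holds.

\begin{corollary}\label{bic}
Assume H0--H2, and that $|m|>|m^*|$ for all overfitted $m$. Let $\pen(m)=\kappa_n|m|/n$ with $\kappa_n\to\infty$ and $\kappa_n=o(n)$. Then $\wh m_{\pen}$ is consistent and efficient. This includes the BIC and Hannan--Quinn criteria.
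\end{corollary}

To see that the two numerical thresholds are exact, two models suffice. Take $\theta^*=0$, $\Theta_{m^*}=\{0\}$, $\Theta_{m_1}=[-1/2,1/2]$ and $\pen(m)=\kappa_n|m|/n$. Efficiency then means that $\mathcal R_n:=n\,\E\,\ell(\wh\theta_{\wh m_{\pen}})\to0$.

\begin{proposition}\label{sharp}
\begin{enumerate}
\item Let $f_\theta=0$ and $M_\theta^2=1+\theta$. For every noise with $\E\xi_0^4=\infty$, there is $\kappa_n\to\infty$ with $\kappa_n=o(n)$ and $\mathcal R_n\to\infty$. If $\E|\xi_0|^r=\infty$ for some $r<4$, then $\limsup\mathcal R_n=\infty$ for every $\kappa_n=o(n)$.
\item Let $1<\delta<3/2$, $M_\theta=1$ and $f_\theta(x)=1+\theta+\sum_k\alpha_kx_k$, where $\alpha_k$ is proportional to $k^{-\delta}$ and $\sum_k\alpha_k=1/2$. With Gaussian noise, $\mathcal R_n\to\infty$ whenever $\kappa_n=o(n^{3-2\delta})$, and in particular for BIC.
\end{enumerate}
\end{proposition}

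\begin{remark}
As in \cite{BKK}, the family is finite and $\theta^*$ is fixed. We make no claim for growing families. Uniformity in $\theta^*$ cannot be expected from consistent criteria \cite{Yang}.
\end{remark}

\section{Examples}\label{s5}
\noindent\textbf{1/ Identifiable families.} Let $\alpha_k(\varphi)$ denote Lipschitz coefficients of a function $\varphi$, so that $|\varphi(x)-\varphi(y)|\le\sum_k\alpha_k(\varphi)|x_k-y_k|$.

\begin{proposition}\label{ex1}
Suppose that:
\begin{itemize}
\item $\E\xi_0^4<\infty$, $\inf M>0$ and $\sum_k(\alpha_k(f_*)+\alpha_k(M_*))<1$;
\item $f_\theta,M_\theta$ are $\mathcal C^1$ in $\theta$, and they and their gradients have Lipschitz coefficients $O(k^{-3/2})$, uniformly in $\theta$;
\item $\ell(\theta)>0$ for $\theta\ne\theta^*$, and the partial derivatives of $u_\theta$ at $\theta^*$ are linearly independent in $\HH$;
\item each correct $\Theta_m$ is convex near $\theta^*$.
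\end{itemize}
Then H0--H2 hold with $\nu=1$.
\end{proposition}
The first three items follow from Assumptions A0--A3 and A5 of \cite{BKK}. The last one holds when $\theta^*$ is interior, which is used implicitly there. So Theorem \ref{pens} contains Theorem 4.3 of \cite{BKK}.

\medskip\noindent\textbf{2/ Analytic families.} Let $\mathbb L$ be the Banach space of Lipschitz maps $\X\to\R^2$. The next statement involves no identifiability or rank condition.

\begin{proposition}\label{ex2}
Assume H0 and $\inf M>0$, and that $\xi_0$ has support $\R$. Suppose that $\theta\mapsto(f_\theta,M_\theta)$ is real-analytic from a neighborhood of $\Theta$ into $\mathbb L$, and that the $\Theta_m$ are semialgebraic. Then H1 and H2 hold with $\nu=1$.
\end{proposition}

\noindent\textbf{3/ ARMA--GARCH families.} With $\mathsf L$ the lag operator, consider
$$\mathsf P(\mathsf L)X_t=\mathsf Q(\mathsf L)\varepsilon_t,\qquad\varepsilon_t=\sigma_t\xi_t,\qquad \mathsf B(\mathsf L)\sigma_t^2=\omega+\mathsf A(\mathsf L)\varepsilon_t^2.$$
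Here $\mathsf P(0)=\mathsf Q(0)=1$, $\mathsf A(z)=\sum_{i\ge1}a_iz^i$ and $\mathsf B(z)=1-\sum_{j\ge1}b_jz^j$ are polynomials of bounded degree. Let $\Theta$ be a compact semialgebraic set of coefficients on which $\omega>0$, $a_i,b_j\ge0$, $\sum b_j<1$, and $\mathsf Q$ has no zero in the closed unit disc. A model is given by upper bounds on the four degrees, and $m^*$ by the true degrees. Common factors and zero coefficients are allowed.

\begin{proposition}\label{ex3}
Suppose that $\E\xi_0^4<\infty$, $\xi_0^2$ is not constant, $\sum a_i^*+\sum b_j^*<1$, and $\mathsf P^*$ has no zero in the closed unit disc. Suppose that the pairs $(\mathsf P^*,\mathsf Q^*)$ and $(\mathsf A^*,\mathsf B^*)$ are coprime, and that $m^*\in\M$. If $a_1^*b_1^*>0$ or $\E\varepsilon_0^4<\infty$, then every correct model contains $m^*$, and H0--H2 hold.
\end{proposition}
Thus BIC is efficient for ARMA processes whose noise has four moments, and for ARMA--GARCH processes of finite variance with $a_1^*b_1^*>0$. This covers the three designs simulated in \cite{BKK}. We do not know whether the condition $\E\varepsilon_0^4<\infty$ can be removed when $a_1^*b_1^*=0$.

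\section{Proofs}\label{s6}
Let $\mathcal F_t=\sigma(\xi_s,s\le t)$. The conditional expectation $\E_{t-1}$ given $\mathcal F_{t-1}$ is computed by integrating out $\xi_t$. Sums over $t$ run from $1$ to $n$ unless stated otherwise. Put
$$\zeta_t=1+\xi_t^2,\qquad K_t=(1+\|Y_t\|)^\nu,\qquad L_t=K_t\zeta_t,\qquad\rho_t=\|Y_t-\wh Y_t\|=\sum_{k\ge t}k^{-3/2}|X_{t-k}|.$$
The sequences $(K_t)$ and $(L_t)$ are stationary, ergodic and square integrable, and $\|\wh Y_t\|\le\|Y_t\|$. The variables $\rho_t$ are $\mathcal F_0$-measurable and decrease to $0$ a.s.

For $u=(v,w)$ define
$$q(u,y)=e^{-2w}(y-v)^2+2w-y^2,\qquad \bar q(u)=\E\,q(u,\xi_0)=e^{-2w}(1+v^2)+2w-1.$$
Then $\ell(\theta)=\E\,\bar q(u_\theta(Y_0))$. The function $\bar q$ is coercive, positive away from $0$, and equal to $v^2+2w^2+O(|u|^3)$ near $0$. If $u=((f-f_0)/M_0,\log(M/M_0))$, the inequality $\log a\ge1-1/a$ gives
\begin{equation}\label{qb}
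\bar q(u)\le (f-f_0)^2/M^2+2|M/M_0-1|^2+2|M_0/M-1|^2.
\end{equation}
In particular, $\ell$ is continuous on $\Theta$. Under H2(a) and (b), \eqref{qb} gives $\bar q(u_\theta(Y_0))\le CK_0^2|g(\theta)|^2$ on $\Theta_m^0$. Hence $\ell\le C|g|^2$ on $\Theta_m$, and by dominated convergence,
\begin{equation}\label{loc}
\lambda_j\to\infty,\quad(\lambda_jg(\theta_j),\theta_j)\to(h,\theta)\quad\Longrightarrow\quad\lambda_j^2\,\ell(\theta_j)\to\|\Psi_\theta h\|_\HH^2.
\end{equation}

We also use two elementary facts.
\begin{itemize}
\item[(F1)] If $(d_t)$ are martingale differences and $(d_t^2)$ is uniformly integrable, so is $n^{-1}(\sum_td_t)^2$. Indeed, truncating and recentering splits $n^{-1/2}\sum_t d_t$ into a part bounded in $L^4$ and a part arbitrarily small in $L^2$.
\item[(F2)] If $(N_n^2)$ is uniformly integrable, then $\P(|N_n|>\epsilon\sqrt n)=o(1/n)$ for all $\epsilon>0$.
\end{itemize}

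\subsection{Proofs of Section \ref{s3}}
\begin{lemma}\label{lln}
\begin{enumerate}
\item $\rho_t\le Ct^{-1/2}+\widetilde\rho_t$, where $\widetilde\rho_t\ge0$ and $\|\widetilde\rho_t\|_2\le C/t$.
\item If $\varphi:\X\to\R$ is Lipschitz, then $\P\big(|n^{-1}\sum_t\varphi(\wh Y_t)-\E\varphi(Y_0)|>\epsilon\big)=o(1/n)$.
\item If $\mathcal Z$ is a compact metric space and $\varphi$ is bounded and continuous on $\mathcal Z\times\X$, then
$$\P\Big(\sup_{z\in\mathcal Z}\Big|\frac1n\sum_t\varphi(z,\wh Y_t)-\E\varphi(z,Y_0)\Big|>\epsilon\Big)=o(1/n).$$
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\varphi$ be Lipschitz and $\mathcal P_j=\E(\cdot|\mathcal F_j)-\E(\cdot|\mathcal F_{j-1})$. As in \cite{Wu},
$$\beta_j:=\|\mathcal P_0\varphi(Y_j)\|_2\le\|\varphi(Y_j)-\varphi(Y_j')\|_2\le C\sum_kk^{-3/2}\|X_{j-k}-X'_{j-k}\|_2,$$
so $\sum_j\beta_j<\infty$ by H0. For weights $w_t$,
$$\sum_tw_t\big(\varphi(Y_t)-\E\varphi(Y_0)\big)=\sum_{j\ge1}\sum_tw_t\,\mathcal P_{t-j}\varphi(Y_t),$$
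and the $j$-th inner sum is a martingale with $L^2$ norm $\beta_j(\sum w_t^2)^{1/2}$.

Take $\varphi(x)=|x_1|$ and the weights $k^{-3/2}$, $k\ge t$. This gives part 1 with $\widetilde\rho_t=|\rho_t-\E\rho_t|$.

With $w_t=n^{-1/2}$, the sum is approximated in $L^2$, uniformly in $n$, by finitely many martingales. By (F1) its square is uniformly integrable, so (F2) gives part 2 with $Y_t$ in place of $\wh Y_t$. The substitution costs at most $Cn^{-1/2}+Cn^{-1}\sum_t\widetilde\rho_t$, and the last term has $L^2$ norm $O(n^{-1}\log n)$. Part 2 follows.

A bounded continuous function is a monotone limit of bounded Lipschitz functions, both from above and from below. So part 2 extends to it. Apply this to the supremum and the infimum of $\varphi(z,\cdot)$ over small closed balls of $\mathcal Z$. A finite covering gives part 3.
\end{proof}

The next lemma is the key step. Let $\bar u_\theta(x)=\min(1,|u_\theta(x)|)$.

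\begin{lemma}\label{minor}
There are an integrable variable $\Delta\ge0$ and functions $D_t(\theta)$ of $(Y_t,\xi_t)$, with $D_t(\theta^*)=0$ and
\begin{equation}\label{Dlip}
|D_t(\theta)-D_t(\theta')|\le C\zeta_t\,\big(|f_\theta-f_{\theta'}|+|\log M_\theta-\log M_{\theta'}|\big)(\wh Y_t),
\end{equation}
such that the following holds. With $S_n(\theta)=\sum_t(D_t(\theta)-\E_{t-1}D_t(\theta))$, for all $n$ and all $\theta\in\Theta$,
\begin{equation}\label{basic}
U_n(\theta)\ge c\sum_t\bar u_\theta(\wh Y_t)^2-C\sum_tt^{-1/2}\,\bar u_\theta(\wh Y_t)+S_n(\theta)-\Delta.
\end{equation}
\end{lemma}
\begin{proof}
\emph{Step 1: a minorant.} Let $\chi_\tau(a)=\int_0^a\min(1,\tau/s)\,ds$. This function is concave in $a$, nondecreasing in $\tau$, and at most $a$. It equals $a$ for $a\le\tau$, and $\tau+\tau\log(a/\tau)$ for $a>\tau$. Put
$$q_\tau(u,y)=\chi_{\tau(1+y^2)}\big(e^{-2w}(y-v)^2\big)+2w-y^2\le q(u,y),\qquad\bar q_\tau(u)=\E\,q_\tau(u,\xi_0).$$
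Let $\Upsilon=e^{-2w}(1+v^2)$. Since $(y-v)^2\le(1+y^2)(1+v^2)$, we have $q_\tau(u,\cdot)=q(u,\cdot)$ when $\Upsilon\le\tau$.

The Paley--Zygmund inequality gives $c_0>0$ such that $\P\big((\xi_0-v)^2\ge(1+v^2)/2\big)\ge c_0$ for all $v$. Fix $\tau\ge2$ with $c_0\tau/2\ge2+\log\tau$. If $\Upsilon>\tau$, concavity and $2w\ge-\log\Upsilon$ yield
$$\bar q_\tau(u)\ge\frac{c_0\tau}2\Big(1+\log\frac\Upsilon\tau\Big)-\log\Upsilon-1\ge1.$$
Hence $\bar q_\tau\ge\min(\bar q,1)$ everywhere.

Choose a ball around $0$ on which $q_\tau=q$ and $\bar q$ is strongly convex. Outside this ball $\bar q_\tau$ is bounded below by a positive constant. Choose $\eta>0$, smaller than its radius, such that $\bar q$ is at most half this constant on $\{|u|\le\eta\}$. Treating separately $u$ inside and outside the ball, and using $|\nabla\bar q(u')|\le C|u'|$, we get for $|u'|\le\eta$ and all $u$:
\begin{equation}\label{conv}
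\bar q_\tau(u)-\bar q(u')\ge c\min(1,|u-u'|)^2-C|u'|\min(1,|u-u'|).
\end{equation}

\emph{Step 2: the Lipschitz bound.} Put
$$p_t(\theta)=\Big(\frac{f_\theta(\wh Y_t)-f_*(Y_t)}{M_*(Y_t)},\ \log\frac{M_\theta(\wh Y_t)}{M_*(Y_t)}\Big),\qquad p_t^*=p_t(\theta^*),$$
and $D_t(\theta)=q_\tau(p_t(\theta),\xi_t)-q_\tau(p_t^*,\xi_t)$. Up to a term free of $\theta$, $D_t(\theta)$ equals $\chi_{\tau\zeta_t}((X_t-f)^2/M^2)+2\log M$, evaluated at $(f,M)=(f_\theta,M_\theta)(\wh Y_t)$. The derivative of this expression in $f$ is bounded by $2\sqrt{\tau\zeta_t}/M$, and its derivative in $\log M$ by $2\tau\zeta_t+2$. This gives \eqref{Dlip}.

\emph{Step 3: the compensator.} We have
$$U_n(\theta)=\sum_t\big(q(p_t(\theta),\xi_t)-q(p_t^*,\xi_t)\big)\ge S_n(\theta)+\sum_t\E_{t-1}D_t(\theta)-\sum_t(q-q_\tau)(p_t^*,\xi_t),$$
and $\E_{t-1}D_t(\theta)\ge\bar q_\tau(p_t(\theta))-\bar q(p_t^*)$. By H1 and \eqref{qb}, $|p_t^*|\le C\rho_t$ and $\bar q(p_t^*)\le C\rho_t^2$.

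Let $I_t=\{|p_t^*|>\eta\}$. Outside $I_t$, the ratio $M_*(\wh Y_t)/M_*(Y_t)$ lies in $[e^{-\eta},e^\eta]$. So $\min(1,|p_t(\theta)-p_t^*|)$ is comparable to $\bar u=\bar u_\theta(\wh Y_t)$, and \eqref{conv} gives $\E_{t-1}D_t(\theta)\ge c\bar u^2-C\rho_t\bar u$. On $I_t$ we have $\rho_t\ge c$, so $\E_{t-1}D_t(\theta)\ge-C\rho_t^2\ge c\bar u^2-C'\rho_t^2$.

Now use Lemma \ref{lln}(1) and $C\widetilde\rho_t\bar u\le c\bar u^2/2+C'\widetilde\rho_t^{\,2}$. We obtain \eqref{basic} with
$$\Delta=\sum_{t=1}^\infty\Big(C\widetilde\rho_t^{\,2}+C\rho_t^2\1_{I_t}+(q-q_\tau)(p_t^*,\xi_t)\Big).$$
The last term is nonnegative, vanishes outside $I_t$, and has conditional mean at most $C\rho_t^2\1_{I_t}$. For large $t$ we have $\rho_t\le2\widetilde\rho_t$ on $I_t$. Thus $\E\Delta<\infty$.
\end{proof}

\begin{lemma}\label{global}
If $\Theta'\subset\Theta$ is compact and $\ell>0$ on $\Theta'$, there is $\eta>0$ such that $\P(\inf_{\Theta'}U_n\le\eta n)=o(1/n)$.
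\end{lemma}
\begin{proof}
The continuous function $\E\,\bar u_\theta(Y_0)^2$ is positive on $\Theta'$. By Lemma \ref{lln}(3), the first term of \eqref{basic} exceeds $cn$ uniformly on $\Theta'$, with probability $1-o(1/n)$. The second term is $O(\sqrt n)$, and $\P(\Delta>\epsilon n)=o(1/n)$.

It remains to show that $\P(\sup_\theta|S_n(\theta)|>\epsilon n)=o(1/n)$ for all $\epsilon>0$. For a ball $B_i$ of $\Theta$ centered at $\theta_i$, let
$$\omega_i(x)=\sup_{\theta\in B_i}\big(|f_\theta-f_{\theta_i}|+|\log M_\theta-\log M_{\theta_i}|\big)(x).$$
This function is Lipschitz by H1. By dominated convergence, $\Theta$ is covered by finitely many balls for which $\E\omega_i(Y_0)$ is as small as we wish. On $B_i$, \eqref{Dlip} gives
$$|S_n(\theta)|\le|S_n(\theta_i)|+C\sum_t(\zeta_t-2)\,\omega_i(\wh Y_t)+4C\sum_t\omega_i(\wh Y_t).$$
Lemma \ref{lln}(2) handles the last sum. The other two terms come from martingales whose differences are bounded by $C\zeta_t(1+\|Y_t\|)$, so (F1) and (F2) apply.
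\end{proof}

The following maximal inequality needs only $L_0\in L^2$. Let $V_n=n^{-1}\sum_tK_t^2$ and, for $b\ge1$,
$$\Pi_n(b)=\E\min\Big(1,\frac{V_n^2}{b^4}\Big)+n\,\E\min\Big(\frac{L_0}{b\sqrt n},\Big(\frac{L_0}{b\sqrt n}\Big)^3\Big).$$

\begin{lemma}\label{maxi}
Let $z$ range over a subset of a fixed ball of $\R^l$. Let $D_t(z)$ be integrable functions of $(Y_t,\xi_t)$ with $|D_t(z)-D_t(z')|\le L_t|z-z'|$. Put $S(z)=\sum_t(D_t(z)-\E_{t-1}D_t(z))$ and $[S]=\sup_{z\ne z'}|S(z)-S(z')|/|z-z'|^{1/2}$. For every $c>0$,
$$\P\big([S]>cb\sqrt n\big)\le C\,\Pi_n(b),$$
where $C$ depends only on $c$, the ball and $\E\xi_0^4$. Moreover,
\begin{equation}\label{sum}
\lim_{J\to\infty}\ \sup_n\ \sum_{j\ge J}4^j\,\Pi_n(2^j)=0.
\end{equation}
\end{lemma}
\begin{proof}
Put $a=b\sqrt n$. Write $S=S'+S''$, where $S'$ and $S''$ are built from $D_t\1_{L_t\le a}$ and $D_t\1_{L_t>a}$ respectively. Then $\E[S'']\le Cn\E(L_0\1_{L_0>a})$, so $\P([S'']>ca/2)\le C\Pi_n(b)$. Also $\P(V_n>b^2)\le\Pi_n(b)$.

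On $\{V_n\le b^2\}$, $S'$ coincides with the martingale $S^\circ$ whose $t$-th difference is multiplied by the predictable indicator of $\{\sum_{s\le t}K_s^2\le a^2\}$. Fix $p>\max(4,2l)$. The Burkholder--Rosenthal inequality \cite[Theorem 2.11]{HH} gives
$$\E|S^\circ(z)-S^\circ(z')|^p\le C|z-z'|^p\Big(\E\min(nV_n,a^2)^{p/2}+n\E(L_0^p\1_{L_0\le a})\Big)\le C|z-z'|^pa^p\,\Pi_n(b).$$
Apply Kolmogorov's chaining along $2^{-i}$-separated nets. Level $i$ has $O(2^{il})$ links, each of length $O(2^{-i})$. Therefore
$$\big\|[S^\circ]\big\|_p\le Ca\,\Pi_n(b)^{1/p}\sum_i2^{i/2}\,2^{il/p}\,2^{-i}\le Ca\,\Pi_n(b)^{1/p}.$$
Markov's inequality proves the first claim.

For the second, summing geometric series gives
$$\sum_{j\ge J}4^j\,\Pi_n(2^j)\le C\,\E\big[V_n\min(1,4^{-J}V_n)\big]+C\,\E\big[L_0^2\min(1,2^{-J}L_0)\big].$$
This proves \eqref{sum}, because $(V_n)$ is uniformly integrable and $\E L_0^2<\infty$.
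\end{proof}

\begin{proof}[Proof of Theorem \ref{qmle}, part 1]
Let $\mathcal Z$ be the closure of the set of pairs $(g(\theta)/|g(\theta)|,\theta)$ with $\theta\in\Theta_m^0$ and $g(\theta)\ne0$. For $(h,\theta)\in\mathcal Z$ we have $\Psi_\theta h\ne0$ in $\HH$. This follows from H2(c), directly if $g(\theta)\ne0$ and through \eqref{loc} otherwise. Hence $\E\min(1,|\Psi_\theta(Y_0)h|)^2\ge c$ on the compact set $\mathcal Z$.

Since $\epsilon_0\le1$, we have $\bar u_\theta\ge|g(\theta)|\min(1,|\Psi_\theta h|)$ with $h=g(\theta)/|g(\theta)|$. Apply Lemma \ref{lln}(3), and apply Lemma \ref{global} to $\{\theta\in\Theta_m:|g(\theta)|\ge\epsilon_0\}$. We obtain events $\Omega_n$ with $\P(\Omega_n^c)=o(1/n)$ on which
$$\wh\theta_m\in\Theta_m^0\qquad\text{and}\qquad\sum_t\bar u_\theta(\wh Y_t)^2\ge cn|g(\theta)|^2\quad\text{for all }\theta\in\Theta_m^0.$$

Put $y=\sqrt n\,|g(\wh\theta_m)|$ and $B_n=n^{-1/2}\sum_tt^{-1/2}K_t$. The weights in $B_n$ add up to at most $2$, so $(B_n^2)$ is uniformly integrable by Jensen's inequality. By H2(b), $\bar u_\theta(\wh Y_t)\le CK_t|g(\theta)|$ on $\Theta^0_m$. Since $U_n(\wh\theta_m)\le0$, \eqref{basic} gives $cy^2\le|S_n(\wh\theta_m)|+CB_ny+\Delta$ on $\Omega_n$. Thus, for some constant $C_0$,
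$$y^2\le C_0\big(|S_n(\wh\theta_m)|+B_n^2+\Delta\big)\qquad\text{on }\Omega_n.$$

Let $E_{n,j}$ be the event that $|S_n(\theta)|\ge4^j/(8C_0)$ for some $\theta\in\Theta_m^0$ with $\sqrt n|g(\theta)|\le2^j$. Index these $\theta$ by $z=(2^{-j}\sqrt n\,g(\theta),\theta)$, which stays in a fixed ball. By \eqref{Dlip} and H2(b), $2^{-j}\sqrt n\,D_t(\theta)$ is $CL_t$-Lipschitz in $z$, and it vanishes at $\theta^*$. Lemma \ref{maxi} therefore gives $\P(E_{n,j})\le C\Pi_n(2^j)$.

On $\Omega_n$, if $y^2>2C_0(B_n^2+\Delta)$ and $2^{j-1}<y\le2^j$, then $E_{n,j}$ occurs. So for every $J\ge0$,
$$y^2\le Cn\1_{\Omega_n^c}+2C_0(B_n^2+\Delta)+4^J+\sum_{j>J}4^j\1_{E_{n,j}}.$$
The first term tends to $0$ in $L^1$, and the next two are uniformly integrable. By \eqref{sum}, the last term is arbitrarily small in $L^1$, uniformly in $n$, when $J$ is large. Hence $y^2$ is uniformly integrable, and so is $n\ell(\wh\theta_m)\le Cy^2$.
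\end{proof}

\begin{proof}[Proof of Theorem \ref{qmle}, parts 2--4]
\emph{Step 1: the local sets.} For $z=(h,\theta)$ write $s_z=\Psi_\theta h$. Let $T^A$ and $T_{\sqrt n}^A$ be the parts of $T$ and $T_{\sqrt n}$ where $|h|\le A$. The set $T$ is closed and stable under $(h,\theta)\mapsto(\lambda h,\theta)$ for $\lambda\ge0$. By H2(d) and compactness,
\begin{equation}\label{haus}
\sup_{z\in T^A}\mathrm{dist}(z,T_{\sqrt n})+\sup_{z\in T^A_{\sqrt n}}\mathrm{dist}(z,T)\to0.
\end{equation}
For large $n$ we have $s_z=\sqrt n\,u_\theta$ on $T^A_{\sqrt n}$. So H2(b) gives
\begin{equation}\label{slip}
|s_z(x)|\le C_A(1+\|x\|)^\nu,\qquad|s_z(x)-s_{z'}(x)|\le C_A(1+\|x\|)^\nu|z-z'|
\end{equation}
for $z,z'\in T^A_{\sqrt n}$, and by passing to the limit for $z,z'\in T^A$. By H2(c) and \eqref{loc}, $\|s_z\|_\HH^2\ge c|h|^2$ on $T$. Hence $T_{\rm unit}=\{z\in T:\|s_z\|_\HH\le1\}$ is compact.

\emph{Step 2: the expansion.} Let $\wh\xi_t=(X_t-f_*(\wh Y_t))/M_*(\wh Y_t)$. Then $U_n(\theta)=\sum_tq(u_\theta(\wh Y_t),\wh\xi_t)$, and by H1,
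\begin{equation}\label{res}
|\wh\xi_t-\xi_t|+|\wh\xi_t^{\,2}-\xi_t^2|\le C\rho_t(1+\rho_t)\zeta_t.
\end{equation}
Define
$$Z_n(s)=\frac1{\sqrt n}\sum_ts(\wh Y_t)\cdot(\wh\xi_t,\wh\xi_t^{\,2}-1),\qquad Q_n(s)=\frac1n\sum_t\big(s_1^2+4s_1s_2\xi_t+2s_2^2\xi_t^2\big)(\wh Y_t),$$
and let $Z_n^0$ be $Z_n$ with $\xi_t$ in place of $\wh\xi_t$. For $|u|\le1$,
$$q(u,y)=-2vy-2w(y^2-1)+v^2+4vwy+2w^2y^2+O\big(|u|^3(1+y^2)\big).$$
Almost surely, $\max_{t\le n}K_t/\sqrt n\to0$, $\rho_t\to0$, and $n^{-1}\sum_tK_t^2\zeta_t$ converges. Therefore
$$U_n(\theta)=Q_n(s_z)-2Z_n(s_z)+o_P(1)\qquad\text{uniformly in }z=(h,\theta)\in T^A_{\sqrt n}.$$

The difference $Z_n-Z_n^0$ is controlled by
\begin{equation}\label{W}
W_n:=n^{-1/2}\sum_t\rho_t(1+\rho_t)L_t\le C+o_P(1).
\end{equation}
To prove this bound, note that $\rho_t\le1$ eventually and use Lemma \ref{lln}(1). The sum $n^{-1/2}\sum_tt^{-1/2}L_t$ tends to $2\E L_0$ a.s., by the ergodic theorem and Abel summation. The sum $n^{-1/2}\sum_t\widetilde\rho_tL_t$ tends to $0$ in $L^1$.

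\emph{Step 3: passing to the cone.} By \eqref{slip}, \eqref{res}, \eqref{W} and Lemma \ref{maxi}, the maps $z\mapsto Q_n(s_z)$, $Z_n^0(s_z)$ and $Z_n(s_z)$ are $1/2$-H\"older on $T^A_{\sqrt n}$ and on $T^A$, with constants bounded in probability.

Fix $z\in T$ and a deterministic sequence $z_n\to z$, with either $z_n\in T_{\sqrt n}$ for all $n$, or $z_n=z$ for all $n$. By stationarity, continuity of $\Psi$ and dominated convergence, $\|s_{z_n}(\wh Y_t)-s_z(Y_t)\|_2$ is bounded and tends to $0$ as $\min(n,t)\to\infty$. It follows that
\begin{equation}\label{fidi}
Q_n(s_{z_n})=\|s_z\|^2_\HH+o_P(1),\qquad Z^0_n(s_{z_n})=\frac1{\sqrt n}\sum_ts_z(Y_t)\cdot(\xi_t,\xi_t^2-1)+o_P(1).
\end{equation}
Also $(Z_n-Z_n^0)(s_{z_n}-s_z)=o_P(1)$. This follows from \eqref{res}, $\rho_t\le\rho_1$, $\|\rho_t\|_2\le Ct^{-1/2}$ and the Cauchy--Schwarz inequality.

Put $U_n^*(z)=\|s_z\|_\HH^2-2Z_n(s_z)$. Apply these limits on a fine finite net of $T^A$, and use the H\"older bounds and \eqref{loc}. For every $\eta_n\to0$ we obtain
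\begin{equation}\label{unif}
\sup\Big(|U_n(\theta')-U_n^*(z)|+\big|n\ell(\theta')-\|s_z\|_\HH^2\big|\Big)=o_P(1),
\end{equation}
where the supremum is over $z\in T^A$ and $z'=(h',\theta')\in T_{\sqrt n}^A$ with $|z-z'|\le\eta_n$.

\emph{Step 4: conclusion.} Let $\Gamma_n^*=\max_{T_{\rm unit}}Z_n(s_z)$, which is nonnegative and bounded in probability. By homogeneity,
\begin{equation}\label{cone}
U_n^*(z)\ge(\|s_z\|_\HH-\Gamma_n^*)^2-(\Gamma_n^*)^2\qquad\text{on }T.
\end{equation}
The value $-(\Gamma_n^*)^2$ is attained at a point where $\|s_z\|_\HH=\Gamma_n^*$. Approximate this point in $T_{\sqrt n}$. Then \eqref{haus} and \eqref{unif} give $-\Lambda_n(m)\le-(\Gamma_n^*)^2+o_P(1)$.

The point $(\sqrt n\,g(\wh\theta_m),\wh\theta_m)$ is bounded in probability, by part 1 and H2(c). Let $\widetilde z$ be a nearest point to it in $T$. By \eqref{haus} and \eqref{unif},
$$-\Lambda_n(m)=U_n^*(\widetilde z)+o_P(1),\qquad n\ell(\wh\theta_m)=\|s_{\widetilde z}\|^2_\HH+o_P(1).$$
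Together with \eqref{cone}, this forces $\|s_{\widetilde z}\|_\HH=\Gamma_n^*+o_P(1)$ and $\Lambda_n(m)=(\Gamma_n^*)^2+o_P(1)$. Part 2 follows.

Set $\Gamma_n(m)=\max_{T_{\rm unit}}Z_n^0(s_z)$. By \eqref{fidi}, the central limit theorem for stationary ergodic martingale differences \cite{Bil} and the H\"older bounds, $Z_n^0$ converges weakly to $\G$ on these compact sets, jointly in $m$. Since $|\Gamma_n^*-\Gamma_n(m)|\le CW_n$, part 3 follows from \eqref{W}.

If $\delta>3/2$, the right side of \eqref{res} gains a factor $t^{3/2-\delta}$, and the corresponding $W_n$ is $o_P(1)$. Part 4 then follows from parts 1--3.
\end{proof}

\subsection{Proofs of Section \ref{s4}}
\begin{proof}[Proof of Theorem \ref{rules}]
For misspecified $m$ we have $c\le\ell(\wh\theta_m)\le C$. For correct $m$ we have $\Lambda_n(m)\ge\Lambda_n(m^*)$, because $\Theta_{m^*}\subset\Theta_m$. Theorem \ref{qmle} thus gives $n\min_m\ell(\wh\theta_m)=\Lambda_n(m^*)+o_P(1)$.

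Let $N_n=n\big(\ell(\wh\theta_{\wh m})-\min_m\ell(\wh\theta_m)\big)\ge0$ and $E_n=\{\wh m\in\M^*\}$. The sequence $N_n\1_{E_n}$ is uniformly integrable, and it equals $(\Lambda_n(\wh m)-\Lambda_n(m^*))\1_{E_n}+o_P(1)$. So its mean tends to $0$ if and only if this product tends to $0$ in probability. Next,
$$cn\,\P(E_n^c)-\E\big[n\ell(\wh\theta_{m^*})\1_{E_n^c}\big]\le\E[N_n\1_{E_n^c}]\le Cn\,\P(E_n^c).$$
If the middle term tends to $0$, then first $\P(E_n^c)\to0$. Uniform integrability then gives $n\P(E_n^c)\to0$. The converse is clear, and so (ii) and (iii) are equivalent.

The constant rule $m^*$ satisfies (iii), hence (ii). Therefore $\min_m\E\ell(\wh\theta_m)=\E\min_m\ell(\wh\theta_m)+o(1/n)$, and (i) and (ii) are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pens} and Corollary \ref{bic}]
On $\{\wh m_{\pen}=m\}$ we have
$$n\big(\pen(m)-\pen(m^*)\big)\le\Lambda_n(m)-\Lambda_n(m^*)\le\Lambda_n(m).$$
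If $m$ is misspecified, this event has probability $o(1/n)$, by Lemma \ref{global} and \eqref{P1}. If $m$ is overfitted, $\Lambda_n(m)$ is bounded in probability, so under \eqref{P2} the probability tends to $0$. This proves consistency and condition (iii) of Theorem \ref{rules}. Part 1 and the corollary follow.

For part 2, suppose that $n(\pen(m)-\pen(m^*))\le b$ along a subsequence, for some overfitted $m$. Choose a unit vector $s^\circ\in\mathcal C_m\setminus\mathcal C_{m^*}$. By compactness,
$$\beta:=\max\{\langle s^\circ,s\rangle_\HH:s\in\mathcal C_{m^*},\ \|s\|_\HH\le1\}<1.$$
Since $\xi_0$ takes at least three values, $(\xi_0,\xi_0^2-1)$ has a nonsingular covariance matrix. So there is $s^\dagger\in\HH$ with $\E[\G(s^\dagger)\G(s)]=\langle s^\circ,s\rangle_\HH$ for all $s$. Regressing on $\G(s^\dagger)$ gives $\G(s)=\G'(s)+N\langle s^\circ,s\rangle_\HH$, where $N$ is a nondegenerate normal variable independent of $\G'$. When $N>0$,
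$$\Gamma(m)-\Gamma(m^*)\ge(1-\beta)N-2\sup|\G'|,$$
where the supremum is over the unit balls of the two cones and is finite. Thus $\Gamma(m)-\Gamma(m^*)$ exceeds any given number with positive probability.

By Theorem \ref{qmle}(3), the event $\{\Lambda_n(m)-\Lambda_n(m^*)>b+1\}$ therefore has probability bounded away from $0$ for large $n$. On this event, along the subsequence, $\wh m_{\pen}\ne m^*$. Moreover, either $\wh m_{\pen}$ is misspecified, or it is correct and
$$\Lambda_n(\wh m_{\pen})-\Lambda_n(m^*)\ge\Lambda_n(m)-\Lambda_n(m^*)-n\big(\pen(m)-\pen(\wh m_{\pen})\big)>1.$$
So the rule is not consistent, and by Theorem \ref{rules} it is not efficient.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Write $\wh\theta=\wh\theta_{m_1}$. The model $m_1$ is selected when $\Lambda_n(m_1)>\kappa_n$.

1. Here $\wh\theta$ is the projection of $n^{-1}\sum_t(\xi_t^2-1)$ on $[-1/2,1/2]$. Also $\ell(\wh\theta)\ge c\wh\theta^2$ and $\Lambda_n(m_1)\ge n(\wh\theta-\log(1+\wh\theta))\ge cn\wh\theta^2$. Esseen's concentration inequality \cite{Ess} gives
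$$\P\Big(\Big|\sum_t(\xi_t^2-1)\Big|\le A\sqrt n\Big)\le CA\,\Big(\E\min\big((\xi_1^2-\xi_2^2)^2,A^2n\big)\Big)^{-1/2},$$
which tends to $0$ if $\E\xi_0^4=\infty$. So $n\wh\theta^2\to\infty$ in probability. If $\kappa_n\to\infty$ slowly enough, $m_1$ is selected with probability tending to one, and $\mathcal R_n\to\infty$.

Now let $\kappa_n=o(n)$ be arbitrary. If $\max_{t\le n}\xi_t^2>2n$ and $n$ is large, then $\wh\theta=1/2$ and $m_1$ is selected. Hence $\mathcal R_n\ge cn\min(1,n\P(\xi_0^2>2n))$. This is unbounded if $\E|\xi_0|^r=\infty$ for some $r<4$.

2. Here $\E X_0=2$, and $\wh\theta$ is the projection of $n^{-1}\sum_t(\xi_t+R_t)$ on $[-1/2,1/2]$, with $R_t=\sum_{k\ge t}\alpha_kX_{t-k}$. We have $\E R_t\sim ct^{1-\delta}$. Since $X$ has a bounded spectral density, $\mathrm{Var}\,R_t=O(t^{1-2\delta})$. So $n^{\delta-1}\wh\theta$ converges in probability to a positive constant. With probability tending to one, $\Lambda_n(m_1)=n\ell(\wh\theta)=n\wh\theta^2$, which is of exact order $n^{3-2\delta}$. The claim follows.
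\end{proof}

\subsection{Proofs of Section \ref{s5}}
We start with three observations that are used in all the examples.
\begin{itemize}
\item[(O1)] Let $j\in\{1,2\}$ and suppose that $(f_\theta-f_*,\,M_\theta^j-M_*^j)=\Phi_\theta\,g(\theta)$ with $\Phi$ jointly continuous. Then H2(a) holds, with $\Psi$ equal to $\Phi$ multiplied on the left by a continuous positive diagonal matrix. If $\theta\mapsto\Phi_\theta(x)$ is bounded and Lipschitz with constant $C(1+\|x\|)^\nu$, then H2(b) holds too, because $\inf M>0$.
\item[(O2)] Given H2(a) and (b), compactness and \eqref{loc} reduce H2(c) to two facts. First, $\ell(\theta)=0$ implies $g(\theta)=0$. Second, $\Psi_\theta h\ne0$ in $\HH$ at every limit $(h,\theta)$ of points $(g(\theta_i)/|g(\theta_i)|,\theta_i)$ with $g(\theta)=0$.
\item[(O3)] If $\Theta_m$ is semialgebraic and $g$ is analytic near $\Theta_m$, then H2(d) holds. Indeed, $\lambda\mapsto\mathrm{dist}(z,T_\lambda)$ is bounded and definable in the o-minimal structure $\R_{\rm an}$ \cite{vdD}, so it is eventually monotone.
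\end{itemize}

\begin{proof}[Proof of Proposition \ref{ex1}]
By \cite{DW}, the contraction gives a causal stationary solution with $\E X_0^2<\infty$. For $t\ge1$,
$$\|X_t-X'_t\|_2\le\sum_k\big(\alpha_k(f_*)+\alpha_k(M_*)\big)\|X_{t-k}-X'_{t-k}\|_2.$$
Summing over $t$ gives H0. Assumption H1 is immediate.

Take $g(\theta)=\theta-\theta^*$, and take $\epsilon_0$ so small that $\Theta_m^0$ is convex. Then (a) holds with $\Psi_\theta=\int_0^1\partial u_{\theta^*+s(\theta-\theta^*)}\,ds$. The mean value theorem gives (b) with $\nu=1$, and (O2) gives (c). Finally, $\lambda(\Theta_m^0-\theta^*)$ increases with $\lambda$, which gives (d).
\end{proof}

\begin{proof}[Proof of Proposition \ref{ex2}]
Assumption H1 is immediate. We use the Grauert--Hironaka division theorem in the following form \cite{Gal,HM}. Let $\mathcal B_r$ be the space of power series with $\sum_\alpha|a_\alpha|r^\alpha<\infty$, and let $I$ be an ideal of convergent power series. Then $I$ has generators $\varphi_1,\dots,\varphi_J$ such that, for arbitrarily small polyradii $r$, there are bounded linear operators $\mathcal Q_j$ on $\mathcal B_r$ with $a=\sum_j\mathcal Q_j(a)\varphi_j$ for all $a\in I\cap\mathcal B_r$.

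Let $F(\theta)=(f_\theta-f_*,M_\theta-M_*)\in\mathbb L$. Near a point of $\Theta$, expand $F=\sum_\alpha F_\alpha y^\alpha$. Let $I$ be generated by the germs $e\circ F$, where $e$ ranges over the dual of $\mathbb L$. The series $\phi_j=\sum_\alpha\mathcal Q_j(y^\alpha)F_\alpha$ are analytic with values in $\mathbb L$, and $e\circ\phi_j=\mathcal Q_j(e\circ F)$ for every $e$. Hence $F=\sum_j\varphi_j\phi_j$. Each $\varphi_j$ is a finite combination of germs $e\circ F$, with analytic coefficients.

A finite covering and a smooth partition of unity now give $F(\theta)=\Phi_\theta\,g(\theta)$ near $\Theta$. Here $g=(e_1\circ F,\dots,e_N\circ F)$, and $\Phi$ is smooth with values in $\mathbb L^N$. So (O1) and (O3) give (a), (b) and (d), with $\nu=1$.

Since $|g|\le C\|F\|_{\mathbb L}$, we have $\Phi_\theta h\ne0$ in $\mathbb L$ at every limit considered in (O2). Moreover, $Y_0$ has full support in $\X$. Indeed, given $\mathcal F_{-k-1}$, the vector $(X_{-1},\dots,X_{-k})$ has full support in $\R^k$, and $\sum_{i>k}i^{-3/2}|X_{-i}|\to0$ a.s.\ as $k\to\infty$. So a continuous map that vanishes a.s.\ at $Y_0$ vanishes identically. Both facts in (O2) follow.
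\end{proof}

\begin{proof}[Proof of Proposition \ref{ex3}]
Write $\mathsf P/\mathsf Q=\sum_{k\ge0}\pi_kz^k$, $\mathsf A/\mathsf B=\sum_{k\ge1}\psi_kz^k$ and $\bar\omega=\omega/\mathsf B(1)$. With $e_k=\sum_{i\ge0}\pi_ix_{k+i}$,
$$f_\theta(x)=-\sum_{k\ge1}\pi_kx_k,\qquad M_\theta(x)^2=\bar\omega+\sum_{k\ge1}\psi_ke_k^2.$$
The coefficients decrease geometrically, uniformly on $\Theta$, and $|e_k|\le Ck^{3/2}\|x\|$. The triangle inequality in $\ell^2$ then gives H1.

For H0, the numbers $\beta_t=\E|\varepsilon_t^2-\varepsilon_t'^2|$ satisfy $\beta_t\le\sum_k\psi_k^*\beta_{t-k}$ for $t\ge1$, and $\sum_k\psi^*_k<1$. So they decrease geometrically. We also have $(\varepsilon_t-\varepsilon'_t)^2\le|\varepsilon_t^2-\varepsilon_t'^2|$ for $t\ge1$, and $X$ is a summable linear filter of $\varepsilon$. This proves H0.

Let $g=(g_1,g_2,g_3)$ consist of the coefficients of $\mathsf P\mathsf Q^*-\mathsf P^*\mathsf Q$, those of $\mathsf A\mathsf B^*-\mathsf A^*\mathsf B$, and $\bar\omega-\bar\omega^*$. We identify $g_1$ and $g_2$ with polynomials that vanish at $0$. Condition (d) holds by (O3). We have
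\begin{gather*}
\frac{\mathsf P}{\mathsf Q}-\frac{\mathsf P^*}{\mathsf Q^*}=\frac{g_1}{\mathsf Q\mathsf Q^*},\qquad\frac{\mathsf A}{\mathsf B}-\frac{\mathsf A^*}{\mathsf B^*}=\frac{g_2}{\mathsf B\mathsf B^*},\\
M_\theta^2-M_*^2=g_3+\sum_k(\psi_k-\psi_k^*)e_k^2+\sum_k\psi_k^*(e_k-e_k^*)(e_k+e_k^*).
\end{gather*}
By Cauchy's estimates, these identities give the representation in (O1) on all of $\Theta$, with $j=2$ and $\nu=2$. This proves (a), and it proves (b) when $\E\varepsilon_0^4<\infty$.

Suppose that $\ell(\theta)=0$ and $\Phi_\theta(Y_0)h=0$ a.s., where $h=(h_1,h_2,h_3)$. The first row is a linear relation between the $X_{-k}$, whose coefficients are those of $h_1/(\mathsf Q\mathsf Q^*)$. No $X_t$ is determined by its past, so $h_1=0$. Since $f_\theta(Y_t)=f_*(Y_t)$ a.s., we have $e_k=\varepsilon_{-k}$ at $x=Y_0$. The second row is then an affine relation between the $\varepsilon_{-k}^2$. As $\xi_0^2$ is not constant, $h_2=0$ and $h_3=0$.

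Taking $h=g(\theta)$ shows that $\ell(\theta)=0$ implies $g(\theta)=0$. So both facts in (O2) hold, and (c) follows from (b). By coprimality, $g(\theta)=0$ also forces the four degrees of $\theta$ to be at least the true ones. Hence every correct model contains $m^*$.

It remains to prove (b) with $\nu=1$ when $a_1^*b_1^*>0$. We bound ratios of volatilities term by term, in the spirit of \cite{FZ}. Let $1/\varrho>1$ be the positive zero of $\mathsf B^*$. Every $\psi_k^*$ is positive, and $\psi^*_k\ge\sum_jb_j^*\psi^*_{k-j}$ for large $k$. By induction, $\psi_k^*\ge c\varrho^k$. Choose $\epsilon>0$ such that $\varrho_-=(1-\epsilon)\varrho$ and $\varrho_+=\varrho/(1-\epsilon)$ satisfy $\varrho_+^2<\varrho_-$.

Let $g(\theta^0)=0$. Since $\mathsf A^*(1/\varrho)>0$, we get $\mathsf B^0(1/\varrho)=0$. As the $b_j^0$ are nonnegative, $\mathsf B^0$ has no zero in $\{|z|<1/\varrho\}$. For $\theta\in\Theta$ near $\theta^0$, we therefore have $|\mathsf B|\ge c$ on $\{|z|\le1/\varrho_+\}$, as well as $a_i\ge(1-\epsilon)a_i^0$ and $b_j\ge(1-\epsilon)b_j^0$. Now $\psi_k$ is a polynomial in $(a,b)$ of degree at most $k$, with nonnegative coefficients. Hence $\psi_k\ge(1-\epsilon)^k\psi_k^*$.

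By compactness, for $\epsilon_0$ small and $\theta,\theta'\in\Theta_m^0$, with $\mathsf d=\mathsf d(\theta,\theta')$,
$$\psi_k'\ge c\varrho_-^k,\qquad|\psi_k-\psi_k'|\le C\varrho_+^k\,\mathsf d,\qquad|e_k-e_k'|\le Ck^{3/2}\|x\|\,\mathsf d.$$
Let $\widetilde M^2=\bar\omega+\sum_k\psi_ke_k'^2$. Then $|f_\theta-f_{\theta'}|+|M_\theta-\widetilde M|\le C\|x\|\,\mathsf d$. Using $M_{\theta'}^2\ge2(\bar\omega'\psi_k')^{1/2}|e_k'|$, we also get
$$\Big|\frac{\widetilde M}{M_{\theta'}}-1\Big|\le\Big|\frac{\widetilde M^2}{M^2_{\theta'}}-1\Big|\le C\,\mathsf d\,\Big(1+\sum_k\Big(\frac{\varrho_+}{\sqrt{\varrho_-}}\Big)^k|e_k'|\Big)\le C(1+\|x\|)\,\mathsf d.$$
These two bounds give (b).
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BKK20} Bardet, J.-M., Kare, K. and Kengne, W. (2020). Consistent model selection criteria and goodness-of-fit test for common time series models. \emph{Electron. J. Stat.} 14, 2009--2052.
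\bibitem{BKK} Bardet, J.-M., Kare, K. and Kengne, W. (2021). Efficient and consistent data-driven model selection for time series. arXiv:2110.09785. Journal version: Efficient and consistent model selection procedures for time series, \emph{Bernoulli} 29 (2023), 2652--2690.
\bibitem{BW} Bardet, J.-M. and Wintenberger, O. (2009). Asymptotic normality of the quasi-maximum likelihood estimator for multidimensional causal processes. \emph{Ann. Statist.} 37, 2730--2759.
\bibitem{Bil} Billingsley, P. (1961). The Lindeberg--L\'evy theorem for martingales. \emph{Proc. Amer. Math. Soc.} 12, 788--792.
\bibitem{CI} Chan, N. H. and Ing, C.-K. (2011). Uniform moment bounds of Fisher's information with applications to time series. \emph{Ann. Statist.} 39, 1526--1550.
\bibitem{Che} Chernoff, H. (1954). On the distribution of the likelihood ratio. \emph{Ann. Math. Statist.} 25, 573--578.
\bibitem{DG} Dacunha-Castelle, D. and Gassiat, E. (1999). Testing the order of a model using locally conic parametrization: population mixtures and stationary ARMA processes. \emph{Ann. Statist.} 27, 1178--1209.
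\bibitem{DW} Doukhan, P. and Wintenberger, O. (2008). Weakly dependent chains with infinite memory. \emph{Stochastic Process. Appl.} 118, 1997--2013.
\bibitem{vdD} van den Dries, L. (1986). A generalization of the Tarski--Seidenberg theorem, and some nondefinability results. \emph{Bull. Amer. Math. Soc.} 15, 189--193.
\bibitem{Ess} Esseen, C.-G. (1968). On the concentration function of a sum of independent random variables. \emph{Z. Wahrsch. Verw. Gebiete} 9, 290--308.
\bibitem{FW} Findley, D. F. and Wei, C.-Z. (2002). AIC, overfitting principles, and the boundedness of moments of inverse matrices for vector autoregressions and related models. \emph{J. Multivariate Anal.} 83, 415--450.
\bibitem{FZ} Francq, C. and Zako\"ian, J.-M. (2004). Maximum likelihood estimation of pure GARCH and ARMA-GARCH processes. \emph{Bernoulli} 10, 605--637.
\bibitem{Gal} Galligo, A. (1979). Th\'eor\`eme de division et stabilit\'e en g\'eom\'etrie analytique locale. \emph{Ann. Inst. Fourier} 29(2), 107--184.
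\bibitem{Gey} Geyer, C. J. (1994). On the asymptotics of constrained M-estimation. \emph{Ann. Statist.} 22, 1993--2010.
\bibitem{HH} Hall, P. and Heyde, C. C. (1980). \emph{Martingale Limit Theory and Its Application}. Academic Press.
\bibitem{Han} Hannan, E. J. (1980). The estimation of the order of an ARMA process. \emph{Ann. Statist.} 8, 1071--1081.
\bibitem{HM} Hauser, H. and M\"uller, G. (1994). A rank theorem for analytic maps between power series spaces. \emph{Publ. Math. IH\'ES} 80, 95--115.
\bibitem{HIT} Hsu, H.-L., Ing, C.-K. and Tong, H. (2019). On model selection from a finite family of possibly misspecified time series models. \emph{Ann. Statist.} 47, 1061--1087.
\bibitem{IW} Ing, C.-K. and Wei, C.-Z. (2005). Order selection for same-realization predictions in autoregressive processes. \emph{Ann. Statist.} 33, 2423--2474.
\bibitem{K21} Kengne, W. (2021). Strongly consistent model selection for general causal time series. \emph{Statist. Probab. Lett.} 171, 109000.
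\bibitem{K22} Kengne, W. (2022). Some asymptotic results for time series model selection. arXiv:2201.13273.
\bibitem{LS} Liu, X. and Shao, Y. (2003). Asymptotics for likelihood ratio tests under loss of identifiability. \emph{Ann. Statist.} 31, 807--832.
\bibitem{Men} Mendelson, S. (2015). Learning without concentration. \emph{J. ACM} 62, Article 21.
\bibitem{Mendes} Mendes, E. F. (2026). Consistent order selection under non-identifiability and dependence. arXiv:2609.23220.
\bibitem{Nis} Nishiyama, Y. (2010). Moment convergence of M-estimators. \emph{Stat. Neerl.} 64, 505--507.
\bibitem{Shi} Shibata, R. (1980). Asymptotically efficient selection of the order of the model for estimating parameters of a linear process. \emph{Ann. Statist.} 8, 147--164.
\bibitem{Wat} Watanabe, S. (2009). \emph{Algebraic Geometry and Statistical Learning Theory}. Cambridge University Press.
\bibitem{Wu} Wu, W. B. (2005). Nonlinear system theory: another look at dependence. \emph{Proc. Natl. Acad. Sci. USA} 102, 14150--14154.
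\bibitem{Yang} Yang, Y. (2005). Can the strengths of AIC and BIC be shared? A conflict between model identification and regression estimation. \emph{Biometrika} 92, 937--950.
\bibitem{Yos} Yoshida, N. (2011). Polynomial type large deviation inequalities and quasi-likelihood analysis for stochastic differential equations. \emph{Ann. Inst. Statist. Math.} 63, 431--479.
\end{thebibliography}
\end{document}
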